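\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Ub}{\mathbf{U}}
\newcommand{\Wb}{\mathbf{W}}
\newcommand{\Mb}{\mathbf{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hs}[1]{\|#1\|_{HS}}
\newcommand{\op}[1]{\|#1\|_{op}}
\DeclareMathOperator{\tr}{tr}
\allowdisplaybreaks

\title{Limit Laws for Principal Component Analysis of Multivariate Extremes without Bias or Eigengap Conditions}
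\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Principal component analysis (PCA) of the angles of the $k$ largest observations is used to reduce the dimension of multivariate extremes. Drees (2025) found the limit laws of the PCA projection and of its excess risk in fixed dimension, under a bias condition and with an eigengap in the limit model.

We remove these restrictions. For every intermediate sequence $k$ we determine all limit laws, and we give a necessary and sufficient condition for them to be the known ones. A finite sample version has constants free of the dimension. It remains informative if the angular measure is concentrated on a subspace, where the known limit is zero. If a positive eigenvalue is multiple in the limit and splits in an arbitrary way at finite thresholds, we obtain the limit laws of the excess risk and, for non-degenerate angular measures, its exact order. Finally, we prove asymptotic normality after rank standardization of the margins, in any fixed dimension and without smoothness assumptions on the angular measure.
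\end{abstract}

\noindent\emph{MSC2020:} Primary 62G32; secondary 62H25, 62G20.\\
\emph{Keywords:} angular measure, dimension reduction, excess risk, Gaussian approximation, multiple eigenvalues, ranks.

\section{Introduction}

An insurer who adds up storm losses over many sites, or a bank which holds many risky positions, needs to know which variables tend to be large at the same time. Only a small part of a sample carries information on this question. One therefore often projects the extreme observations on a subspace of low dimension before estimating their dependence structure. We study the error made in choosing this subspace from the data.

\subsubsection*{The setting}

Let $X_1,\ldots,X_n$ be independent copies of a random vector $X\in\R^d$ whose Euclidean norm $R$ has a continuous distribution function $F$, so that there are no ties. Let $\Theta=\omega(X)X$ be a rescaled version of $X$ with $\|\Theta\|\le1$, usually $\Theta=X/R$. In all asymptotic statements, unless we say otherwise, the law of $X$ is fixed, $k=k_n$ is intermediate (that is, $k\to\infty$ and $k/n\to0$), $R$ is unbounded and
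\begin{equation}\label{eq:ang}
 \LL(\Theta\mid R>t)\to H\quad\text{weakly as } t\to\infty .
\end{equation}
For $\Theta=X/R$, this holds if $X$ is regularly varying, i.e.\ if $\P\{X/t\in\cdot\}/\P\{R>t\}$ converges to a homogeneous measure $\mu$ on continuity sets bounded away from $0$. Then $H$ is the angular measure. Our finite sample statements do not use \eqref{eq:ang}.

Let $t_{n,k}$ be the $(1-k/n)$-quantile of $R$ and $\hat t_{n,k}$ the $(k+1)$th largest of $R_1,\ldots,R_n$. Put
\[
 \hat\Sigma_{n,k}:=\frac1k\sum_{i=1}^n\Theta_i\Theta_i^\top\one_{\{R_i>\hat t_{n,k}\}},\qquad
 \Sigma_{n,k}:=\E(\Theta\Theta^\top\mid R>t_{n,k}),\qquad
 \Sigma_\infty:=\int\theta\theta^\top H(d\theta),
\]
and $\Delta_n:=\hat\Sigma_{n,k}-\Sigma_{n,k}$. For $1\le p<d$, let $\hat\Pi_n$, $\Pi_n$ and $\Pi_\infty$ project on the span of $p$ leading eigenvectors of these three matrices. The PCA procedure of Drees and Sabourin \cite{DS21} returns $\hat\Pi_n$. Its mean squared reconstruction error above $t_{n,k}$ exceeds the optimal one by the excess risk
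\[
 \EE_n:=\tr\big(\Sigma_{n,k}(\Pi_n-\hat\Pi_n)\big).
\]

\subsubsection*{Earlier work}

Bounds of order $k^{-1/2}$ on $\EE_n$ were proved in \cite{DS21}, and bounds of this order on $\Delta_n$, valid in Hilbert spaces, in \cite{CHS24}; see \cite{CSW26} for a survey. Our starting point is the article by Drees \cite{D25}, who works under the following condition.

\medskip\noindent{\bf (B)}\quad For some $\eps>0$, $\ \sup_{|s-1|\le\eps}\op{\E(\Theta\Theta^\top\mid R>st_{n,k})-\Sigma_{n,k}}=o(k^{-1/2})$.

\medskip\noindent
For regularly varying $X$, he shows that $k^{1/2}\Delta_n$ then tends to a centered Gaussian matrix $\Ub$ with the covariance of $\theta\theta^\top$ under $H$. If the $p$th and $(p+1)$th eigenvalues of $\Sigma_\infty$ differ, he deduces limit laws for $k^{1/2}(\hat\Pi_n-\Pi_n)$ and $k\EE_n$. Otherwise he gives upper bounds on the order of $\EE_n$. For a related method, Quaini and Zhou \cite{QZ26} replace regular variation by \eqref{eq:ang}, but keep a second order bias condition. Central limit theorems for single entries of $\hat\Sigma_{n,k}$ are given in \cite{LR12}.

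For classical PCA, Rei\ss\ and Wahl \cite{RW20} bound the excess risk of sub-Gaussian data without assuming an eigengap, and they find its limit law for a fixed Gaussian distribution. Under an eigengap, \cite{EEM25} gives the limit law for a general fixed distribution and a matching finite sample upper bound. High-dimensional Gaussian and spiked models are treated in \cite{KL17} and \cite{HHY26}, and eigenvectors for tied or nearly tied eigenvalues in \cite{A63} and \cite{PRV20}. In these papers there is no random threshold.

In practice the margins are usually standardized by ranks. The limit theory for the resulting empirical angular measure \cite{EHP01,ES09,LS23} is bivariate and requires a density of $\mu$ in the open quadrant. In higher dimensions there are concentration bounds \cite{CJLSS23} and consistency results \cite{QZ26}, but we know of no central limit theorem. Such theorems exist for a different statistic, the empirical stable tail dependence function \cite{EKS12,BCEV26}. There, as observed in \cite{EKS12}, integrals are asymptotically normal without any smoothness of the model.

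\subsubsection*{Outline of the results}

We improve the limit theorems of \cite{D25} in four ways.

First, (B) is dropped. For every intermediate sequence, the limit points of $k^{1/2}\Delta_n$ are of the form $\Ub+b(Z)$, with a Lipschitz function $b$ and an independent standard normal variable $Z$ (Theorem \ref{th:mom}). This yields a necessary and sufficient condition for the limit laws of \cite{D25} (Corollary \ref{cor:gap}). It holds for all intermediate sequences if $\E(\Theta\Theta^\top\mid R=r)$ converges, whereas (B) typically restricts the growth of $k$. Regular variation alone is not enough (Example \ref{ex:spiral}).

Second, Theorem \ref{th:finite} approximates the laws of $\EE_n$ and $\hs{\hat\Pi_n-\Pi_n}$ for finite samples, with a universal constant. Thus $d$ and $p$ may grow and the eigengap may shrink. The error is measured relative to the size of these quantities. This matters if $H$ is concentrated on a $p$-dimensional subspace, which is the situation that motivates the method: there the limits in \cite{D25} vanish (Example \ref{ex:low}).

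Third, Theorem \ref{th:general} gives the limit laws without an eigengap, whatever the way in which a multiple eigenvalue of $\Sigma_\infty$ splits at finite thresholds. It shows that the order obtained in \cite[Corollary 4.3]{D25} is exact for non-degenerate $H$. The limit laws require only that the $p$th eigenvalue of $\Sigma_\infty$ is positive. If it is zero, we have in general only the upper bound of Proposition \ref{pr:upper}.

Fourth, Theorem \ref{th:rank} is a central limit theorem for smooth integrals of the rank-based angular measure, for any fixed $d$ and any $H$. It gives the limit laws for PCA with unknown margins.

\subsubsection*{Notation}

We write $\op\cdot$ and $\hs\cdot$ for the operator and Hilbert--Schmidt norms, and $\nu f:=\int f\,d\nu$. The letter $C$ denotes universal constants, which may change from line to line. For real random variables, $d_{BL}(A,B)$ is the supremum of $|\E\varphi(A)-\E\varphi(B)|$ over all $1$-Lipschitz functions with $|\varphi|\le1$. The eigenvalues of $\Sigma_{n,k}$ are $\lambda_1^{(n)}\ge\dots\ge\lambda_d^{(n)}$, with orthonormal eigenvectors $v_i^{(n)}$. Those of $\Sigma_\infty$ are $\lambda_i^{(\infty)}$. Throughout, $Z$ is standard normal and independent of $\Ub$.

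\section{Empirical mixed moments and the random threshold}\label{sec:mom}

The variables $S_i:=1-F(R_i)$ are uniform on $(0,1)$. Let $u:=k/n$, let $\hat u$ be the $(k+1)$th smallest $S_i$, and define
\[
 H_v:=\LL(\Theta\mid S\le v),\qquad m(v):=\E(\Theta\Theta^\top\mid S=v),\qquad \Sigma(v):=\frac1v\int_0^v m(w)\,dw
\]
for $0<v\le1$, with $\Sigma(v):=\Sigma(1)$ for $v>1$. Then $\Sigma_{n,k}=\Sigma(u)$ and
\begin{equation}\label{eq:incr}
 \Sigma(v)-\Sigma(u)=\frac1v\int_u^v\big(m(w)-\Sigma(u)\big)\,dw,\qquad 0<v\le1 .
\end{equation}
The effect of the random threshold is described by
\[
 b_n(z):=k^{1/2}\big(\Sigma(ue^{z/\sqrt k})-\Sigma(u)\big),\qquad Z_n:=k^{1/2}\log(\hat u/u).
\]
We have $b_n(0)=0$. Since $v\Sigma'(v)=m(v)-\Sigma(v)$ for almost all $v<1$, the function $b_n$ is $2$-Lipschitz. By the Arzel\`a--Ascoli theorem, every subsequence thus has a further subsequence along which $b_n$ converges locally uniformly.

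As in \cite{D25}, we condition on the threshold. Given $\hat u=v$, the angles of the $k$ exceedances are independent vectors $\vartheta_1,\ldots,\vartheta_k$ with law $H_v$, and
\begin{equation}\label{eq:dec}
 k^{1/2}\Delta_n=\Gamma_n+b_n(Z_n),\qquad \Gamma_n:=k^{-1/2}\sum_{i=1}^k\big(\vartheta_i\vartheta_i^\top-\Sigma(\hat u)\big).
\end{equation}
Such decompositions are classical for concomitants of order statistics \cite{B74} and for trimmed means \cite{S73}, where they also lead to non-normal limits.

\begin{theorem}\label{th:mom}
\begin{enumerate}
\item[(i)] Along any subsequence on which $b_n\to b$ pointwise, $k^{1/2}\Delta_n\to\Ub+b(Z)$ weakly.
\item[(ii)] For every linear map $L$ on $\R^{d\times d}$, the following are equivalent:
(a) $k^{1/2}L\Delta_n\to L\Ub$ weakly; (b) $k\hs{L\Delta_n}^2\to\hs{L\Ub}^2$ weakly; (c) $Lb_n(z)\to0$ for all $z\in\R$.
\end{enumerate}
\end{theorem}

\begin{proof}
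If $v_n\to0$, then $H_{v_n}\to H$. By the Lindeberg--Feller theorem, the law of $\Gamma_n$ given $\hat u=v_n$ tends to that of $\Ub$. As $v_n$ is arbitrary, the conditional characteristic functions converge uniformly over $v\le2u$. Moreover $Z_n\to Z$ weakly, by the asymptotic normality of intermediate uniform order statistics. Hence $(\Gamma_n,Z_n)\to(\Ub,Z)$ weakly. Pointwise convergence of $b_n$ is locally uniform, so (i) follows from \eqref{eq:dec}.

By (i) and a subsequence argument, (c) implies (a), and (a) implies (b). Assume (b), and let $b$ be any limit point of $(b_n)$. Then $\hs{L\Ub+Lb(Z)}^2$ and $\hs{L\Ub}^2$ have the same law. Their expectations differ by $\E\hs{Lb(Z)}^2$, so the continuous function $Lb$ vanishes. This proves (c).
\end{proof}

In particular, $k^{1/2}\Delta_n\to\Ub$ holds if and only if

\medskip\noindent{\bf (L)}\quad $b_n(z)\to0$ for all $z\in\R$.

\medskip\noindent
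Sections 3--5 of \cite{D25} use (B) only through this convergence, so their results hold under (L). For regularly varying $X$, (B) implies (L), because $ue^{z/\sqrt k}$ eventually equals $\P\{R>st_{n,k}\}$ for some $|s-1|\le\eps$. The next result shows that (L) is much weaker.

\begin{proposition}\label{pr:all}
Condition (L) holds for every intermediate sequence if and only if $m(v)\to\Sigma_\infty$ as $v\downarrow0$ outside a Lebesgue null set.
\end{proposition}

\begin{proof}
Sufficiency follows from \eqref{eq:incr} and $\Sigma(u)\to\Sigma_\infty$. If the condition fails, there are $\eps>0$ and points $v_l\downarrow0$ at which $\Sigma$ is differentiable with $\hs{v_l\Sigma'(v_l)}>\eps$. For fixed $l$ and $k=\lceil nv_l\rceil$ we have $u=v_l+O(1/n)$, and so $b_n(1)\to v_l\Sigma'(v_l)$ as $n\to\infty$. Choose $n_1<n_2<\cdots$ such that $k^{(l)}:=\lceil n_lv_l\rceil\ge l$ and $\hs{b_{n_l}(1)}>\eps$ for $k=k^{(l)}$. The sequence $k_n:=k^{(l)}$, $n_l\le n<n_{l+1}$, is intermediate and violates (L).
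\end{proof}

For instance, let $R$ be Pareto distributed and $\Sigma(v)=\Sigma_\infty+v^\rho A$ for small $v$, with $\rho>0$ and $A\ne0$. Then (L) always holds. Condition (B) means $k=o(n^{2\rho/(2\rho+1)})$, which excludes the choice of $k$ that balances bias and variance.

We turn to finite samples. Put $\Sigma^\circ:=k^{-1}\sum_i\Theta_i\Theta_i^\top\one_{\{S_i\le u\}}$ and $k^\circ:=\#\{i:S_i\le u\}$. Then $\E\hs{\Sigma^\circ-\Sigma_{n,k}}^2\le1/k$, $\hs{\hat\Sigma_{n,k}-\Sigma^\circ}\le|k^\circ-k|/k$ and $\E(k^\circ-k)^2\le k$. This comparison, familiar from \cite{DS21,CHS24}, gives
\begin{equation}\label{eq:second}
 \E\hs{\Delta_n}^2\le4/k .
\end{equation}
Let $\Omega_n:=\{u/2\le\hat u\le2u\}$. Since $\hat u$ has the Beta$(k+1,n-k)$ distribution,
\begin{equation}\label{eq:beta}
 \E(\hat u/u-1)^2\le3/k,\qquad \P(\Omega_n^c)\le12/k .
\end{equation}
Let $\Ub_n$ be a centered Gaussian matrix, independent of the sample, with the covariance of $\theta\theta^\top$ under $H_u$. The finite sample counterpart of $\Ub+b(Z)$ is
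\[
 \Wb_n:=\Ub_n+b_n(Z_n)\one_{\Omega_n}.
\]
For $k\le n/2$ and a linear map $L$ on $\R^{d\times d}$, put
\[
 \sigma(L):=\big(\E\hs{L\Wb_n}^2\big)^{1/2},\qquad \beta(L):=\Big(\int\hs{L(\theta\theta^\top)}^4\,H_{2u}(d\theta)\Big)^{1/4}.
\]

\begin{proposition}\label{pr:gauss}
Let $k\le n/2$, $\sigma=\sigma(L)>0$, $\beta=\beta(L)$ and $Y:=k^{1/2}\hs{L\Delta_n}$. Then
\[
 d_{BL}\Big(\frac Y\sigma,\frac{\hs{L\Wb_n}}\sigma\Big)\le C\Big(\frac\beta\sigma k^{-1/8}+\frac1k\Big),\qquad
 \big(\E Y^2\one_{\Omega_n}\big)^{1/2}\le\sigma+C\beta k^{-1/8}.
\]
\end{proposition}

\begin{proof}
The total variation distance between $H_v$ and $H_u$ is at most $|v/u-1|$. Given $\hat u=v$, we may therefore take independent pairs $(\vartheta_i,\vartheta_i')$ with marginals $H_v$ and $H_u$ whose components differ with probability at most $|v/u-1|$. The matrix $\Gamma_n':=k^{-1/2}\sum_i(\vartheta_i'\vartheta_i'^\top-\Sigma(u))$ is independent of $\hat u$ and has the covariance of $\Ub_n$. Hence $Y':=\hs{L\Gamma_n'+Lb_n(Z_n)\one_{\Omega_n}}$ satisfies $\E Y'^2=\sigma^2$.

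For $u/2\le v\le2u$, both $H_v$ and $H_u$ are bounded by $4H_{2u}$. By independence and the Cauchy--Schwarz inequality,
\[
 \E\big(\hs{L\Gamma_n-L\Gamma_n'}^2\mid\hat u=v\big)
 \le\E\big(\hs{L(\vartheta_1\vartheta_1^\top-\vartheta_1'\vartheta_1'^\top)}^2\mid\hat u=v\big)\le C\beta^2|v/u-1|^{1/2}.
\]
With \eqref{eq:dec} and \eqref{eq:beta} we get $\E(Y-Y')^2\one_{\Omega_n}\le C\beta^2k^{-1/4}$. This proves the second assertion, and it bounds $d_{BL}(Y/\sigma,Y'/\sigma)$ as required.

After conditioning on $\hat u$, it now suffices to show that
\begin{equation}\label{eq:lind}
 \big|\E\varphi(\hs{L\Gamma_n'+y})-\E\varphi(\hs{L\Ub_n+y})\big|\le C\beta k^{-1/6}
\end{equation}
for all matrices $y$ and all $1$-Lipschitz $\varphi$. We use Lindeberg's method. Let $\varphi_\eps$ be the convolution of $\varphi$ with the $N(0,\eps^2)$ density, and let $h(x):=(\eps^2+\hs{x+y}^2)^{1/2}$. Then $|\varphi_\eps(h(x))-\varphi(\hs{x+y})|\le2\eps$. For $l=1,2,3$, the $l$th derivative of $\varphi_\eps$, and that of $h$ along any line with unit speed, are bounded by $C\eps^{1-l}$. So the third derivative of $\varphi_\eps\circ h$ along such lines is bounded by $C\eps^{-2}$.

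Replace the $k$ summands of $L\Gamma_n'$ one at a time by independent copies of $k^{-1/2}L\Ub_n$. Means and covariances agree, and the third moments of the norms are at most $C\beta^3k^{-3/2}$. (For a centered Gaussian vector $\xi$ one has $\E\|\xi\|^4\le3(\E\|\xi\|^2)^2$.) By Taylor's formula, the left side of \eqref{eq:lind} is at most $4\eps+C\eps^{-2}\beta^3k^{-1/2}$. Take $\eps=\beta k^{-1/6}$.
\end{proof}

\section{Perturbation of projections onto eigenspaces}\label{sec:pert}

This section is deterministic. Let $\Sigma$ and $\hat\Sigma=\Sigma+\Delta$ be symmetric matrices with decreasingly ordered eigenvalues $\lambda_i$, $\hat\lambda_i$ and orthonormal eigenvectors $v_i$, $\hat v_i$. Let $\Pi$ and $\hat\Pi$ project on the span of the first $p$ eigenvectors, and put
\[
 \EE:=\tr\big(\Sigma(\Pi-\hat\Pi)\big),\qquad \gamma:=\lambda_p-\lambda_{p+1},\qquad
 \bar\lambda:=\frac{\lambda_p+\lambda_{p+1}}2,\qquad \delta_i:=|\lambda_i-\bar\lambda| .
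\]
We call two indices \emph{opposite} if exactly one of them is at most $p$. The matrix $E:=\hat\Pi-\Pi$ has trace $0$, and $v_i^\top Ev_i$ equals $-x_i$ for $i\le p$ and $x_i$ for $i>p$, where
\[
 x_i:=\|Ev_i\|^2=\sum_{j\text{ opposite to }i}(\hat v_j^\top v_i)^2\le1 .
\]
This gives the representation of Rei\ss\ and Wahl \cite{RW20},
\begin{equation}\label{eq:RW}
 \EE=\sum_i\delta_ix_i,\qquad \sum_{i\le p}x_i=\sum_{j>p}x_j .
\end{equation}
If $\gamma>0$, define
\[
 TA:=\sum_{i\le p<j}\frac{v_i^\top Av_j}{\sqrt{\lambda_i-\lambda_j}}\,v_iv_j^\top,\qquad
 DA:=\sum_{i\le p<j}\frac{v_i^\top Av_j}{\lambda_i-\lambda_j}\,(v_iv_j^\top+v_jv_i^\top).
\]
These maps do not depend on the choice of eigenvectors, and they are continuous in $\Sigma$. The map $T$ is called $T_\lambda$ in \cite{D25}, and $D$ is the derivative of the projection. We need remainders that are small relative to the leading terms. Bounds by a power of $\op\Delta$ would not do, because $T\Delta$ can be much smaller than $\Delta$.

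\begin{lemma}\label{le:rel}
If $\gamma>0$ and $\eta:=\op\Delta/\gamma$, then
\[
 \big|\EE^{1/2}-\hs{T\Delta}\big|\le4\eta\,\EE^{1/2},\qquad \hs{E-D\Delta}\le4\eta\hs E .
\]
\end{lemma}

\begin{proof}
We have $\op E\le\min(1,2\eta)$. Indeed, for $\eta<1/2$ the Davis--Kahan theorem \cite{DK70} and Weyl's inequality give $\op E\le\op\Delta/(\lambda_p-\hat\lambda_{p+1})\le\eta/(1-\eta)$.

Write $E=E_0+E_1$, where $E_0$ is the block diagonal part with respect to $\Pi$ and $I-\Pi$. Multiplying out shows that $E_0=(I-2\Pi)E^2$. Hence
\[
 x_i=\|E_0v_i\|^2+\|E_1v_i\|^2,\qquad \|E_0v_i\|^2\le\op E^2x_i .
\]
Take matrix entries in the basis $(v_i)$, and let $s^2:=\sum_i\delta_i\|E_1v_i\|^2=\sum_{i\le p<j}(\lambda_i-\lambda_j)E_{ij}^2$. By \eqref{eq:RW}, $(1-\op E^2)\EE\le s^2\le\EE$. Therefore
\begin{equation}\label{eq:diag}
 0\le\EE^{1/2}-s\le2\eta\,\EE^{1/2},\qquad \hs{E_0}\le2\eta\hs E .
\end{equation}
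Since $\hat\Sigma$ commutes with $\hat\Pi$ and $\Sigma$ with $\Pi$,
\[
 (\lambda_i-\lambda_j)E_{ij}=\Delta_{ij}-B_{ij},\quad i\le p<j,\qquad\text{where } B:=\Delta E-E\Delta .
\]
The matrix $B$ is skew-symmetric, so $\sum_{i\le p<j}B_{ij}^2\le\hs B^2/2\le2\eta^2\gamma^2\hs E^2$. Also $\gamma\hs E^2\le2\EE$ by \eqref{eq:RW}. It follows that
\[
 \big(s-\hs{T\Delta}\big)^2\le\sum_{i\le p<j}\frac{B_{ij}^2}{\lambda_i-\lambda_j}\le4\eta^2\EE,\qquad
 \hs{E_1-D\Delta}^2=2\sum_{i\le p<j}\frac{B_{ij}^2}{(\lambda_i-\lambda_j)^2}\le4\eta^2\hs E^2 .
\]
Combine these bounds with \eqref{eq:diag}.
\end{proof}

The next inequality needs no gap. It is a deterministic relative of the bounds proved in \cite{RW20} for sub-Gaussian data.

\begin{lemma}\label{le:free}
For all $s>0$, $\ \EE\le\sum_{i:\delta_i<s}\delta_i+5\hs\Delta^2/s$.
\end{lemma}

\begin{proof}
Choose $h$ with $\bar\lambda+h\in[\hat\lambda_{p+1},\hat\lambda_p]$. Assume $h\ge0$; otherwise exchange the roles of the indices $\le p$ and $>p$. From
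\begin{equation}\label{eq:eig}
 (\hat\lambda_j-\lambda_i)\,\hat v_j^\top v_i=\hat v_j^\top\Delta v_i
\end{equation}
we obtain $(\delta_i-h)_+^2x_i\le\|\Delta v_i\|^2$ for $i\le p$ and $(\delta_j+h)^2x_j\le\|\Delta v_j\|^2$ for $j>p$. Thus $\delta_jx_j\le\|\Delta v_j\|^2/s$ if $j>p$ and $\delta_j\ge s$, while $\delta_ix_i\le4\|\Delta v_i\|^2/s$ if $i\le p$ and $\delta_i\ge\max(s,2h)$. If there are indices $i\le p$ with $s\le\delta_i<2h$, then by the second identity in \eqref{eq:RW} they contribute in total at most
\[
 2h\sum_{j>p}x_j\le\frac2h\sum_{j>p}\|\Delta v_j\|^2\le\frac4s\sum_{j>p}\|\Delta v_j\|^2 .
\]
For the indices with $\delta_i<s$ use $x_i\le1$, and sum up.
\end{proof}

\section{The laws of PCA projections and their excess risk}

We apply Section \ref{sec:pert} with $\Sigma=\Sigma_{n,k}$ and write $\gamma_n$, $\bar\lambda_n$, $\delta_{ni}$, $T_n$ and $D_n$ for the corresponding objects. The index $\infty$ refers to $\Sigma_\infty$.

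\subsection{Separated eigenvalues}

The following theorem holds for all $n$, $d$ and $p$ and every law of $X$ with continuous $F$.

\begin{theorem}\label{th:finite}
Let $k\le n/2$ and $\gamma_n>0$, and put $\eta_n:=(\E\op{\Delta_n}^2)^{1/2}/\gamma_n\le2/(\gamma_nk^{1/2})$. Let $(A_n,L)$ be one of the pairs
\[
 \big((k\EE_n)^{1/2},\,T_n\big)\qquad\text{and}\qquad\big(k^{1/2}\hs{\hat\Pi_n-\Pi_n},\,D_n\big).
\]
If $\sigma(L)>0$, then
\[
 d_{BL}\Big(\frac{A_n}{\sigma(L)},\frac{\hs{L\Wb_n}}{\sigma(L)}\Big)\le C\Big(\frac{\beta(L)}{\sigma(L)}\,k^{-1/8}+\eta_n+\frac1k\Big).
\]
\end{theorem}

\begin{proof}
The bound on $\eta_n$ follows from \eqref{eq:second}. Use the notation of Proposition \ref{pr:gauss}, and let $\eta:=\op{\Delta_n}/\gamma_n$. We may assume $\beta k^{-1/8}\le\sigma$, since $d_{BL}\le2$. By Lemma \ref{le:rel}, $|A_n-Y|\le4\eta A_n$. On $\{\eta\le1/8\}$ this gives $A_n\le2Y$ and $|A_n-Y|\le8\eta Y$. Hence
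\[
 d_{BL}(A_n/\sigma,Y/\sigma)\le2\P\{\eta>1/8\}+2\P(\Omega_n^c)+8\eta_n(\E Y^2\one_{\Omega_n})^{1/2}/\sigma\le C(\eta_n+1/k),
\]
by Markov's inequality, \eqref{eq:beta} and the second bound of Proposition \ref{pr:gauss}. Its first bound completes the proof.
\end{proof}

Since $T_n\Sigma_{n,k}=0$, the scale of $k\EE_n$ is
\[
 \sigma(T_n)^2=\sum_{i\le p<j}\frac{\int(\theta^\top v_i^{(n)})^2(\theta^\top v_j^{(n)})^2\,H_u(d\theta)}{\lambda_i^{(n)}-\lambda_j^{(n)}}+\E\hs{T_nb_n(Z_n)}^2\one_{\Omega_n}.
\]
The first term is the one known from classical PCA \cite{EEM25}, and the second is due to the threshold. For triangular arrays, the approximation error tends to $0$ if $k\gamma_n^2\to\infty$ and $\beta(L)/\sigma(L)=o(k^{1/8})$, with no further condition on $d$ or $p$. We do not claim that the exponent $1/8$ is optimal. The proofs of Theorem \ref{th:finite} and Lemma \ref{le:free} apply without change in a separable Hilbert space.

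For a fixed law we obtain the following extension of Corollaries 4.1 and 4.2 of \cite{D25}.

\begin{cor}\label{cor:gap}
Let $\lambda_p^{(\infty)}>\lambda_{p+1}^{(\infty)}$. Along any subsequence on which $b_n\to b$,
\[
 \big(k^{1/2}(\hat\Pi_n-\Pi_n),\,k\EE_n\big)\to\big(D_\infty\Wb,\,\hs{T_\infty\Wb}^2\big)\quad\text{weakly},\qquad \Wb:=\Ub+b(Z).
\]
Moreover, the following are equivalent:
\begin{enumerate}
\item[(a)] $k^{1/2}(\hat\Pi_n-\Pi_n)\to D_\infty\Ub$ weakly;
\item[(b)] $k\EE_n\to\hs{T_\infty\Ub}^2$ weakly;
\item[(c)] $\Pi_\infty b_n(z)(I-\Pi_\infty)\to0$ for all $z\in\R$.
\end{enumerate}
\end{cor}

\begin{proof}
We have $\gamma_n\to\gamma_\infty>0$, $T_n\to T_\infty$ and $D_n\to D_\infty$. By Lemma \ref{le:rel} and \eqref{eq:second},
\[
 k^{1/2}(\hat\Pi_n-\Pi_n)=k^{1/2}D_\infty\Delta_n+o_P(1),\qquad k\EE_n=k\hs{T_\infty\Delta_n}^2+o_P(1).
\]
Both $D_\infty$ and $T_\infty$ have the kernel $\{A:\Pi_\infty A(I-\Pi_\infty)=0\}$. Apply Theorem \ref{th:mom}.
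\end{proof}

The limit laws in (a) and (b) are those of \cite{D25}. They can fail under regular variation, even for $k=\lfloor n^c\rfloor$ with arbitrarily small $c>0$.

\begin{example}\label{ex:spiral}
Let $\P\{R>r\}=1/r$ for $r\ge1$, and $X=R\Theta$ with $\Theta=2^{-1/2}(1,\cos\psi,\sin\psi)^\top$ and $\psi=\log^2R$. Given $R>t$, the variable $V=\log(R/t)$ is standard exponential and $\psi=\log^2t+2V\log t+V^2$. By the Riemann--Lebesgue lemma, $\psi$ modulo $2\pi$ is asymptotically uniform and independent of $V$. So $X$ is regularly varying with $\Sigma_\infty=\mathrm{diag}(1/2,1/4,1/4)$.

Let $p=1$ and identify the range of $T_\infty$ with $\mathbb C$. Then $T_\infty m(v)=\exp(\mathrm i\log^2v)$, and $T_\infty\Ub$ has independent $N(0,1/2)$ components. By \eqref{eq:incr},
\[
 T_\infty b_n(z)=e^{\mathrm i\log^2u}\int_0^ze^{-\mathrm ic_ny}\,dy+o(1),\qquad c_n:=2k^{-1/2}\log(n/k).
\]
Thus (c) holds if and only if $c_n\to\infty$. If $c_n\to0$, then by rotation invariance
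\[
 k\EE_n\to\tfrac32Z'^2+\tfrac12Z''^2\quad\text{weakly},
\]
with independent standard normal $Z'$ and $Z''$. This limit has twice the mean of the one in (b). If $c_n\to c\in(0,\infty)$, then $D_\infty b(Z)$ is bounded and not constant for each limit point $b$. By Cram\'er's decomposition theorem, no limit law of the projection is then Gaussian.
\end{example}

If $\Sigma_\infty$ has rank $p$, then $T_\infty\Ub=D_\infty\Ub=0$, and (b) only says that $\EE_n=o_P(1/k)$. Theorem \ref{th:finite} can still give the exact rate and the limit law.

\begin{example}\label{ex:low}
Let $e$ be a unit vector and $\P\{R>r\}=r^{-\alpha}$ for $r\ge1$. Let the noise $N$ be independent of $R$ and orthogonal to $e$, with $\|N\|\le1$ and $\P\{N\ne0\}>0$. Take $X=(R^2-\|N\|^2)^{1/2}e+N$, $\Theta=X/R$ and $p=1$. We claim that, for every intermediate sequence,
\begin{equation}\label{eq:low}
 k(n/k)^{2/\alpha}\,\EE_n\to\Big\|\xi+\frac{Z}{\alpha+1}\E N\Big\|^2\quad\text{weakly},
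\end{equation}
where $\xi$ is centered Gaussian with the covariance of $N/R$ and independent of $Z$.

Put $t=(n/k)^{1/\alpha}$ and $c=\alpha/(\alpha+1)=\E(t/R\mid R>t)$. Uniformly on $\{S\le2u\}$ we have $\Theta=e+N/R+O(t^{-2})$. Hence $v_1^{(n)}=e+c\,\E N/t+O(t^{-2})$ up to sign, $\lambda_1^{(n)}-\lambda_j^{(n)}\to1$ for $j>1$, and uniformly on the same event
\[
 t\,T_n(\Theta\Theta^\top)=e\,(tN/R-c\,\E N)^\top+o(1).
\]
Thus $t\beta(T_n)=O(1)$ and $tT_n\Ub_n\to e\xi^\top$ weakly. Also $tT_nm(w)=((w/u)^{1/\alpha}-c)\,e\,\E N^\top+o(1)$ uniformly for $w\le2u$. By \eqref{eq:incr} and \eqref{eq:beta}, $tT_nb_n(Z_n)\one_{\Omega_n}$ is bounded in $L^2$ and tends weakly to $(1-c)Z\,e\,\E N^\top$. So $t\sigma(T_n)$ is bounded away from $0$ and $\infty$, and Theorem \ref{th:finite} gives \eqref{eq:low}. If $\E N\ne0$, the random threshold therefore contributes to the leading term, even when (B) holds.
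\end{example}

\subsection{Arbitrary eigenvalues}

We now allow $\lambda_p^{(\infty)}=\lambda_{p+1}^{(\infty)}$. The rate of the excess risk will be
\[
 r_n:=\sum_{i=1}^dr_{ni},\qquad r_{ni}:=\min\Big(\delta_{ni},\frac1{k\delta_{ni}}\Big).
\]
Under (B), the bound $\EE_n=O_P(r_n)$ follows from \cite[Corollary 4.3]{D25}. In fact it holds in expectation, for every sample size and without (B).

\begin{proposition}\label{pr:upper}
For all $k<n$, $\ \displaystyle\E\,\EE_n\le\inf_{s>0}\Big(\sum_{i:\delta_{ni}<s}\delta_{ni}+\frac{20}{ks}\Big)\le20\,r_n$.
\end{proposition}

\begin{proof}
Combine Lemma \ref{le:free} with \eqref{eq:second}. For the second inequality, let $s$ be the smallest $\delta_{ni}$ that is at least $k^{-1/2}$, or let $s\to\infty$ if there is none.
\end{proof}

For a limit law, the noise $\Ub$ has to break the ties between the eigenvalues. It always does so for a positive eigenvalue, although $\Ub$ may be very degenerate, for instance if $H$ is discrete.

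\begin{lemma}\label{le:simple}
Let $V$ be a subspace of an eigenspace of $\Sigma_\infty$ with eigenvalue $\lambda>0$, and let $\Pi_V$ project on $V$. For every symmetric operator $A$ on $V$, the operator $A+\Pi_V\Ub\Pi_V$ on $V$ almost surely has only simple eigenvalues.
\end{lemma}

\begin{proof}
Let $q:=\dim V\ge2$, and let $\mathcal Y$ be the image of the support of $H$ under $\Pi_V$. The Gaussian operator $\Pi_V\Ub\Pi_V$ has a density on the linear span $\mathcal S$ of $\{yy^\top-\lambda I_V:y\in\mathcal Y\}$. The discriminant of the characteristic polynomial of $A+M$ is a polynomial in $M\in\mathcal S$. It suffices to show that it is not identically zero.

Since $\lambda>0$, the set $\mathcal Y$ contains a basis $y_1,\ldots,y_q$ of $V$. Let $s_-,s_+>0$ be the extreme singular values of the matrix with these columns. By the min-max principle, the $l$th largest eigenvalue of $\sum_j\eps^jy_jy_j^\top$ lies in $[\eps^ls_-^2,\eps^ls_+^2]$ for $0<\eps<1$. For small $\eps$, the operator $M:=\sum_j\eps^j(y_jy_j^\top-\lambda I_V)\in\mathcal S$ thus has simple eigenvalues. So has $A+\tau M=\tau(M+A/\tau)$ for large $\tau$.
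\end{proof}

If $r_n=0$, then $\EE_n=0$, so assume $r_n>0$. By compactness, every subsequence has a further subsequence along which, for all $i$,
\begin{equation}\label{eq:sub}
 b_n\to b,\qquad v_i^{(n)}\to v_i,\qquad a_{ni}:=k^{1/2}(\lambda_i^{(n)}-\bar\lambda_n)\to a_i\in[-\infty,\infty],\qquad \frac{r_{ni}}{r_n}\to w_i .
\end{equation}
The set $K:=\{i:|a_i|<\infty\}$ is either empty or an interval containing $p$ and $p+1$. Let $\Pi_K$ project on the span $V_K$ of the $v_i$, $i\in K$. With $\Wb:=\Ub+b(Z)$, consider the operator
\[
 \Mb:=\sum_{i\in K}a_iv_iv_i^\top+\Pi_K\Wb\Pi_K\qquad\text{on }V_K .
\]
Label its unit eigenvectors $y_j$, $j\in K$, in decreasing order of the eigenvalues. For $1\le i\le d$, let $Q_i$ be the sum of $y_jy_j^\top$ over all $j\in K$ opposite to $i$.

\begin{theorem}\label{th:general}
Let $\lambda_p^{(\infty)}>0$.
\begin{enumerate}
\item[(i)] Along any subsequence satisfying \eqref{eq:sub}, the $Q_i$ are almost surely well defined, and jointly in distribution
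\begin{align}
 \hat\Pi_n&\to\sum_{i\le p,\,i\notin K}v_iv_i^\top+\sum_{j\le p,\,j\in K}y_jy_j^\top,\label{eq:projlim}\\
 \frac{\EE_n}{r_n}&\to\sum_{i\in K}w_i\max(1,a_i^2)\|Q_iv_i\|^2+\sum_{i\notin K}w_i\|Q_i\Wb v_i\|^2
 +\sum_{\substack{i\le p<j\\ i,j\notin K}}\frac{w_iw_j}{w_i+w_j}(v_i^\top\Wb v_j)^2,\label{eq:risklim}
\end{align}
where $0/0:=0$.
\item[(ii)] Suppose that $\theta^\top B\theta$ is not $H$-almost surely constant for any symmetric $B\ne0$ with $\tr B=0$. Then, along the full sequence, both $\EE_n/r_n$ and $r_n/\EE_n$ are $O_P(1)$.
\end{enumerate}
\end{theorem}

The three sums in \eqref{eq:risklim} come from errors within the cluster $K$, between the cluster and the other directions, and between directions on either side of it. The assumption in (ii) holds, for example, if $H$ has a non-zero absolutely continuous part on the unit sphere.

\begin{proof}
(i) The space $V_K$ lies in the eigenspace of $\Sigma_\infty$ for $\lambda_p^{(\infty)}$. By Lemma \ref{le:simple}, applied conditionally on $Z$, the eigenvalues of $\Mb$ are almost surely simple. By Theorem \ref{th:mom} and Skorokhod's theorem we may assume that $W^{(n)}:=k^{1/2}\Delta_n\to\Wb$ almost surely, and we argue pathwise.

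Let $(\hat\lambda_j,\hat v_j)$ be the eigenpairs of $\hat\Sigma_{n,k}$ and $\hat a_{nj}:=k^{1/2}(\hat\lambda_j-\bar\lambda_n)$. Weyl's inequality and \eqref{eq:eig} give
\begin{equation}\label{eq:scaled}
 \hat a_{nj}=a_{nj}+O(1),\qquad (\hat a_{nj}-a_{ni})\,\hat v_j^\top v_i^{(n)}=\hat v_j^\top W^{(n)}v_i^{(n)} .
\end{equation}
Partition the indices into blocks. One block is $K$. Two indices outside $K$ belong to the same block if they are not opposite and have the same weight $w_i$. If $i$ and $j$ lie in different blocks, then $|a_{ni}-a_{nj}|\to\infty$. This is clear if they are opposite or one of them is in $K$. Otherwise $a_{ni}$ and $a_{nj}$ both diverge, and their ratio tends to $w_j/w_i\in[0,\infty]\setminus\{1\}$. By \eqref{eq:scaled}, $\hat v_j^\top v_i^{(n)}\to0$ for such pairs, and so
\begin{equation}\label{eq:block}
 \sum_{j\in J}\hat v_j\hat v_j^\top\to\sum_{j\in J}v_jv_j^\top\quad\text{for each block }J .
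\end{equation}
Now take $i,j\in K$ in \eqref{eq:scaled}. It shows that every limit point of $(\hat a_{nj},\hat v_j)_{j\in K}$ is a decreasingly ordered orthonormal eigensystem of $\Mb$. Since the eigenvalues are simple, $\hat v_j\hat v_j^\top\to y_jy_j^\top$ for $j\in K$. With \eqref{eq:block} this proves \eqref{eq:projlim}.

By \eqref{eq:RW}, $\EE_n=\sum_i\delta_{ni}x_i$. For $i\in K$ we have $x_i\to\|Q_iv_i\|^2$ and $\delta_{ni}=r_{ni}\max(1,a_{ni}^2)$, which gives the first sum in \eqref{eq:risklim}. For $i\notin K$, eventually $r_{ni}=1/(k\delta_{ni})$, and by \eqref{eq:scaled}
\[
 \frac{\delta_{ni}x_i}{r_n}=\frac{r_{ni}}{r_n}\sum_{j\text{ opposite to }i}\Big(\frac{a_{ni}}{a_{ni}-\hat a_{nj}}\Big)^2\big(\hat v_j^\top W^{(n)}v_i^{(n)}\big)^2 .
\]
Here $|a_{ni}-\hat a_{nj}|=|a_{ni}|+|a_{nj}|+O(1)$. The ratios in parentheses are thus bounded, and the expression tends to $0$ if $w_i=0$. Let $w_i>0$. For $j\in K$ the ratio tends to $1$, and these terms give $w_i\|Q_i\Wb v_i\|^2$. For $j\notin K$ it tends to $w_j/(w_i+w_j)$, which is constant on blocks. By \eqref{eq:block}, these terms give the sum of $w_iw_j^2(w_i+w_j)^{-2}(v_j^\top\Wb v_i)^2$ over all $j\notin K$ opposite to $i$. Adding the contributions of $(i,j)$ and $(j,i)$ yields the third sum.

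(ii) By a subsequence argument, it suffices to show that the limit in \eqref{eq:risklim} is almost surely positive. By assumption, the traceless part of $\Ub$, and hence that of $\Wb$, has a density on the traceless symmetric matrices. The limit does not change if a multiple of $I$ is added to $\Wb$. Adding an independent normal multiple, we may assume that $\Wb$ has a density on all symmetric matrices.

If $K$ is empty, then $w_p=w_{p+1}$ is the largest weight, hence at least $1/d$, and $v_p^\top\Wb v_{p+1}\ne0$ almost surely. If $K$ is not empty, then all $Q_i$ are non-zero. Choose $i$ with $w_i>0$. If $i\notin K$, then $\Pi_K\Wb v_i$ has a conditional density on $V_K$ given $\Mb$, so $Q_i\Wb v_i\ne0$ almost surely. If $i\in K$, note that the law of $\Mb$ is absolutely continuous with respect to an orthogonally invariant Gaussian law. So almost surely no $y_j$ is orthogonal to $v_i$, and $Q_iv_i\ne0$.
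\end{proof}

\section{Unknown marginal distributions}\label{sec:rank}

Ranks do not change if continuous margins are transformed to the standard Pareto distribution. We therefore assume in this section that $X=(X^1,\ldots,X^d)^\top$ has standard Pareto margins and is regularly varying with limit measure $\mu$, that $\Theta=X/R$, and that only
\[
 \tilde X_i^j:=n\big/\#\{l:X_l^j\ge X_i^j\}
\]
is observed. Let $\tilde I$ be the set of indices of the $k$ largest norms $\|\tilde X_i\|$, with ties broken arbitrarily. Let $\tilde H_n$ be the empirical distribution of $\tilde X_i/\|\tilde X_i\|$, $i\in\tilde I$.

Passing to ranks moves the observations near the threshold by a relative amount of order $k^{-1/2}$. We need regular variation on this scale, in the radial direction only.

\medskip\noindent{\bf (R)}\quad The measures $nk^{-1/2}\,\P\{(k^{1/2}\log(R/t_{n,k}),\Theta)\in\cdot\}$ converge vaguely to $dz\otimes H$.

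\medskip\noindent
Condition (R) holds for every intermediate sequence if $R$ has a density with $rF'(r)/(1-F(r))\to1$ and $\LL(\Theta\mid R=r)\to H$ as $r\to\infty$; substitute $r=t_{n,k}e^{z/\sqrt k}$. By taking differences, it also follows from the usual bias condition that, for all Lipschitz functions $\varphi$,
\[
 \sup_{1/2\le s\le2}\Big|\frac nk\E\big(\varphi(\Theta)\one_{\{R>st_{n,k}\}}\big)-\frac{H\varphi}s\Big|=o(k^{-1/2}).
\]
Neither condition restricts $H$, which may be discrete or concentrated on a subspace or on faces of the orthant.

Let $G$ be Gaussian white noise with intensity $\mu$, so that $\E G(\phi)G(\psi)=\mu(\phi\psi)$. The number $\kappa:=\mu\{x^j>1\}>0$ does not depend on $j$. The processes
\[
 \zeta_j(y):=\kappa^{-1}y\,G\{x^j\ge y\},\quad y>0,\qquad \zeta_j(0):=0,
\]
have covariance $\min(y,y')/\kappa$. They are thus Brownian motions, and we take continuous versions. Put $\chi(\theta):=\sum_j(\theta^j)^2\zeta_j(\theta^j)$. We extend functions $f$ on the sphere by $f(x):=f(x/\|x\|)$ and write $f_j(x):=x^j\,\partial f(x)/\partial x^j$.

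\begin{theorem}\label{th:rank}
If (R) holds, then jointly for any finite number of continuously differentiable functions $f$ on the unit sphere, $k^{1/2}(\tilde H_nf-H_uf)$ converges weakly to the centered normal variable
\[
 \tilde G(f):=G\big((f-Hf)\one_{\{\|x\|>1\}}\big)-\sum_{j=1}^d\int_{\|x\|>1}f_j(x)\zeta_j(x^j)\,\mu(dx)-\int(f-Hf)\chi\,dH .
\]
\end{theorem}

\begin{proof}
By linearity and the Cram\'er--Wold device, it suffices to treat one $f$. The $f_j$ are bounded and $\int_{\|x\|>1}\|x\|^{1/2}\mu(dx)<\infty$, so the integrals in $\tilde G(f)$ converge absolutely almost surely. Put $t:=t_{n,k}$, $x_i:=X_i/t$, $\tilde x_i:=\tilde X_i/t$ and
\[
 \mu_n:=\frac nk\P\{X/t\in\cdot\},\qquad \hat\mu_n:=\frac1k\sum_{i=1}^n\delta_{x_i},\qquad G_n:=k^{1/2}(\hat\mu_n-\mu_n).
\]
With $g_n:=f-H_uf$ and $I_0:=\{i:\|x_i\|>1\}$, the variable $k^{1/2}(\tilde H_nf-H_uf)$ equals
\begin{equation}\label{eq:three}
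 G_n\big(g_n\one_{\{\|x\|>1\}}\big)+k^{-1/2}\sum_{i\in I_0}\big(f(\tilde x_i)-f(x_i)\big)+k^{-1/2}\sum_{i=1}^ng_n(\tilde x_i)\big(\one_{\tilde I}(i)-\one_{I_0}(i)\big).
\end{equation}
We show that these three terms converge jointly to the three terms of $\tilde G(f)$.

\emph{The marginal processes.} Let $\kappa_n:=n/(kt)$, so that $\mu_n\{x^j\ge y\}=\kappa_n/y$ for $y\ge1/t$ and $\kappa_n\to\kappa$. Define $\zeta_{nj}(y):=\kappa_n^{-1}y\,G_n\{x^j\ge y\}$, which vanishes for $y\le1/t$. Then
\begin{equation}\label{eq:rank}
 \tilde x_i^j=\frac{x_i^j}{1+k^{-1/2}\zeta_{nj}(x_i^j)} .
\end{equation}
For a standard Pareto variable $X^j$, the process $y\one_{\{X^j\ge y\}}$, $y\ge1$, is a martingale. Hence $\zeta_{nj}$ is a martingale with $\E\zeta_{nj}(y)^2\le y/\kappa_n$, and Doob's inequality gives
\begin{equation}\label{eq:doob}
 \E\sup_{y\le M}\zeta_{nj}(y)^2\le4M/\kappa_n,\qquad M>0 .
\end{equation}
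Summing over dyadic intervals, we get $\Lambda_n:=\max_j\sup_y|\zeta_{nj}(y)|/\max(1,y)^{3/4}=O_P(1)$.

Univariate tail empirical processes are asymptotically equicontinuous on compact subsets of $(0,\infty)$; see \cite[Theorem 9.1]{R07}. Together with \eqref{eq:doob} for small $M$ and the Lindeberg--Feller theorem, this shows that jointly in distribution
\begin{gather*}
 G_n\big(g_n\one_{\{\|x\|>1\}}\big)\to G\big((f-Hf)\one_{\{\|x\|>1\}}\big),\qquad G_n\{\|x\|>1\}\to G\{\|x\|>1\},\\
 \zeta_{nj}\to\zeta_j\quad\text{locally uniformly on }[0,\infty),\quad 1\le j\le d .
\end{gather*}
Put $z_i:=k^{1/2}\log\|x_i\|$ and $N_n:=k^{-1/2}\sum_i\delta_{(z_i,\Theta_i)}$. Condition (R) and the bound $\mathrm{Var}(N_n\psi)\le k^{-1/2}\E N_n(\psi^2)$ give $N_n\to dz\otimes H$ vaguely in probability. Likewise $\hat\mu_n\to\mu$ vaguely on $[0,\infty)^d\setminus\{0\}$ in probability. By Skorokhod's theorem we may assume that all these convergences hold almost surely; note that $\hat\mu_n$ determines the sample up to its order.

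\emph{The second term.} Let $\ell_i^j:=\log(1+k^{-1/2}\zeta_{nj}(x_i^j))$. By \eqref{eq:rank}, with coordinatewise products,
\[
 f(\tilde x_i)-f(x_i)=-\sum_j\ell_i^j\int_0^1f_j(e^{-s\ell_i}x_i)\,ds .
\]
Uniformly for $1<\|x_i\|\le M$, this equals $-k^{-1/2}\sum_jf_j(x_i)\zeta_j(x_i^j)+o(k^{-1/2})$. The contribution of these observations thus tends to $-\sum_j\int_{1<\|x\|\le M}f_j(x)\zeta_j(x^j)\,\mu(dx)$.

For the other observations, we use that $f$ and the $f_j$ are bounded and that $\min(1,|\log(1+a)|)\le2|a|$ for $a>-1$. Their contribution is therefore at most a constant, depending on $f$ and $d$, times
\[
 \Lambda_n\int_{\|x\|>M}\|x\|^{3/4}\,\hat\mu_n(dx).
\]
As $\mu_n\{\|x\|>r\}\le d^{3/2}\kappa_n/r$, the integral has expectation $O(M^{-1/4})$ uniformly in $n$. Letting $M\to\infty$ gives the second term of $\tilde G(f)$.

\emph{The third term.} Let $\tilde z_i:=k^{1/2}\log\|\tilde x_i\|$, and fix a path and a number $s$. If $\|x_i\|>3\sqrt d$, then $x_i^j>3$ for some $j$. By the monotonicity of ranks, $\tilde x_i^j\ge3/(1+k^{-1/2}\zeta_{nj}(3))\to3$. So eventually $\tilde z_i>s$ and $z_i>0$ for all such $i$. Uniformly for $\|x_i\|\le3\sqrt d$, \eqref{eq:rank} yields
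\[
 \tilde z_i-z_i=\frac{k^{1/2}}2\log\sum_j(\Theta_i^j)^2e^{-2\ell_i^j}=-\sum_j(\Theta_i^j)^2\zeta_j(x_i^j)+o(1),
\]
which is bounded. Hence $\one_{\{\tilde z_i>s\}}$ and $\one_{\{z_i>0\}}$ can differ only if $z_i$ lies in a bounded interval not depending on $n$. Uniformly for those $i$, we have $\tilde z_i=z_i-\chi(\Theta_i)+o(1)$ and $\tilde x_i-\Theta_i\to0$. For each $\eps>0$, the indicator $\one_{\{\tilde z_i>s\}}$ thus eventually lies between the two indicators $\one_{\{z_i>s+\chi(\Theta_i)\pm\eps\}}$.

The graph of a continuous function of $\theta$ is a null set for $dz\otimes H$, whatever $H$ is. The convergence of $N_n$ therefore gives, for every continuous $\varphi$ on the sphere,
\begin{equation}\label{eq:shell}
 k^{-1/2}\sum_{i=1}^n\varphi(\tilde x_i)\big(\one_{\{\tilde z_i>s\}}-\one_{\{z_i>0\}}\big)\to-\int\varphi\,(s+\chi)\,dH .
\end{equation}
Choose $s:=G\{\|x\|>1\}-H\chi$. Since $\#I_0=k+k^{1/2}G_n\{\|x\|>1\}$, the case $\varphi=1$ shows that $\#\{i:\tilde z_i>s\}=k+o(k^{1/2})$. One of the sets $\{i:\tilde z_i>s\}$ and $\tilde I$ contains the other, so they differ by $o(k^{1/2})$ indices. Only $O(k^{1/2})$ summands in the third term of \eqref{eq:three} are non-zero, and $g_n\to f-Hf$ uniformly. By \eqref{eq:shell} with $\varphi=f-Hf$, this term tends to $-\int(f-Hf)\chi\,dH$.
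\end{proof}

Let $\tilde\Pi_n$ be the PCA projection computed from $\tilde\Sigma_{n,k}:=\int\theta\theta^\top\tilde H_n(d\theta)$, and let $\tilde\EE_n:=\tr(\Sigma_{n,k}(\Pi_n-\tilde\Pi_n))$. Denote by $\tilde\Ub$ the Gaussian matrix with entries $\tilde G(\theta\mapsto\theta^i\theta^j)$.

\begin{cor}\label{cor:rank}
If (R) holds, then $k^{1/2}(\tilde\Sigma_{n,k}-\Sigma_{n,k})\to\tilde\Ub$ weakly. If in addition $\lambda_p^{(\infty)}>\lambda_{p+1}^{(\infty)}$, then
\[
 \big(k^{1/2}(\tilde\Pi_n-\Pi_n),\,k\tilde\EE_n\big)\to\big(D_\infty\tilde\Ub,\,\hs{T_\infty\tilde\Ub}^2\big)\quad\text{weakly}.
\]
\end{cor}

\begin{proof}
Apply Theorem \ref{th:rank} to the functions $\theta^i\theta^j$, and then Lemma \ref{le:rel}.
\end{proof}

\begin{remark}
Estimating the margins can change the order of the excess risk. Let $d=3$ and $p=2$, and let $\mu$ have intensity $\kappa r^{-2}dr$ on each of the rays $r(1/2,1,0)$ and $r(1/2,0,1)$. Then $\Sigma_\infty$ has rank $2$, so $\EE_n=o_P(1/k)$ under (L). The vector $v=(0,1,-1)^\top$ lies in the plane of the rays, and $w=(2,-1,-1)^\top$ is orthogonal to it. Here $\zeta_2$ and $\zeta_3$ are independent and $\zeta_1(r/2)=(\zeta_2(r)+\zeta_3(r))/2$. The function $f(\theta)=(v^\top\theta)(w^\top\theta)$ vanishes on both rays, so only the second term of $\tilde G(f)$ remains:
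\[
 v^\top\tilde\Ub w=\frac{4\kappa}5\int_{2/\sqrt5}^\infty\big(\zeta_2(r)-\zeta_3(r)\big)r^{-2}\,dr .
\]
This variable is non-degenerate. Under (R), $\tilde\EE_n$ is therefore of exact order $1/k$.
\end{remark}

\end{document}
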